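\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\im}{\mathtt{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Sc}{\mathrm{sc}}

\title[EM corner scattering by rescaling and reflection]{On electromagnetic corner scattering by rescaling and reflection}
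\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Liu and Xiao that a penetrable electromagnetic (EM) medium with a right corner scatters all incident waves outside an explicit exceptional class. The theorem is proved in its strong form, as a non-extension property of interior transmission eigenfunctions, and for every order of vanishing at the vertex. Rescaling along a suitable sequence of radii reduces the Maxwell system to an electrostatic problem. Reflection in the three faces then shows that the potential of the leading incident term is either even in every variable or odd in every variable, and these two cases are the exceptional class. No complex-geometrical-optics solutions or Laplace transforms are used, and the medium parameters need only be bounded and have limits at the vertex. Media with a single contrast are also treated.
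\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the scattering of time-harmonic electromagnetic (EM) waves of frequency $\omega>0$ by a penetrable body. The body occupies a bounded Lipschitz domain $D\subset\R^3$ with $\R^3\setminus\overline D$ connected. The permittivity $\varepsilon>0$, the permeability $\mu>0$ and the conductivity $\sigma\ge0$ are bounded functions, which take the constant values $\varepsilon_0$, $\mu_0$ and $0$ outside $\overline D$. We write $\gamma:=\varepsilon+\im\sigma/\omega$. An incident wave is a nontrivial solution in $\R^3$ of
\begin{equation}\label{eq:free}
\nabla\wedge\bE^{\In}-\im\omega\mu_0\bH^{\In}=0,\qquad
\nabla\wedge\bH^{\In}+\im\omega\varepsilon_0\bE^{\In}=0.
\end{equation}
The total field $(\bE,\bH)=(\bE^{\In},\bH^{\In})+(\bE^{\Sc},\bH^{\Sc})$ is locally square integrable and satisfies
\begin{equation}\label{eq:maxwell}
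\nabla\wedge\bE-\im\omega\mu\bH=0,\qquad
\nabla\wedge\bH+\im\omega\gamma\bE=0\quad\text{in }\R^3,
\end{equation}
with $(\bE^{\Sc},\bH^{\Sc})$ subject to the Silver--M\"uller radiation condition. The medium is said to \emph{scatter} the incident wave if the far-field pattern of $(\bE^{\Sc},\bH^{\Sc})$ is not identically zero (cf.\ \cite{CK}). Otherwise that wave cannot detect the body.

That a corner obstructs such invisibility was discovered by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} for the Helmholtz equation; see \cite{PSV,EH} for other geometries and \cite{CX,Xiao} for operators in divergence form. Liu and Xiao \cite{LX} proved the corresponding theorem for the Maxwell system: a right corner scatters every incident wave whose leading Taylor term at the vertex avoids two particular forms. Their proof rewrites \eqref{eq:maxwell} as an $8\times8$ Schr\"odinger system and constructs complex-geometrical-optics solutions with $L^p$ remainder estimates. It inserts these in an orthogonality identity and then solves a divisibility problem for Laplace transforms of polynomial fields. A shorter argument with explicit exponential solutions was later given by Bl{\aa}sten, Liu and Xiao \cite{BLX}. It shows that H\"older continuous non-radiating sources vanish at a convex polyhedral vertex, but it does not address the higher Taylor terms, which the theorem of \cite{LX} does.

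The present paper proves the full theorem of \cite{LX} from Rellich's compactness theorem and the reflection principle for harmonic functions. The closest earlier work in method is the blow-up analysis of scalar non-scattering problems by Salo and Shahgholian \cite{SS21,SS25} and by Kow, Salo and Shahgholian \cite{KSS}; see \cite{KSSe} for elasticity. In particular, the use of unique continuation to exclude a rescaled limit that has lost its source term appears in \cite[Section~2.1]{KSS}. The analysis there rests on Lipschitz estimates and a monotonicity formula. We need neither, because we work in $L^2$ along a single sequence of radii, chosen by the standard doubling device, and our limit need not be homogeneous. Splitting a transmission problem into a Dirichlet and a Neumann problem is also a known idea. It was used to construct scalar non-scattering waves in \cite[Section~2]{Xiao}; see also \cite{CVX}. We apply it to the limit problem, where it produces the two exceptional forms.

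The results are stated in Section~\ref{sec:results}. Section~\ref{sec:proof} contains the whole proof of the main theorem, Theorem~\ref{thm:main}. It consists of a reflection lemma, a compactness lemma and one rescaling. Section~\ref{sec:single}, which is not needed for the main theorem, proves the companion result of \cite{LX} in which only one of $\gamma$ and $\mu$ differs from the background.

\section{Electromagnetic scattering from a right corner}\label{sec:results}

\subsection{The interior transmission eigenvalue problem}

Suppose that an incident wave is not scattered. Rellich's lemma (cf.\ \cite{CK}) then gives $\bE^{\Sc}=\bH^{\Sc}=0$ outside $\overline D$. Hence the restrictions $(\bE^-,\bH^-)$ and $(\bE^0,\bH^0)$ of the total and incident fields to $D$ solve
\begin{equation}\label{eq:ite}
\begin{cases}
\nabla\wedge\bE^--\im\omega\mu\bH^-=0,\quad
\nabla\wedge\bH^-+\im\omega\gamma\bE^-=0&\text{in }D,\\
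\nabla\wedge\bE^0-\im\omega\mu_0\bH^0=0,\quad
\nabla\wedge\bH^0+\im\omega\varepsilon_0\bE^0=0&\text{in }D,\\
\bn\wedge(\bE^--\bE^0)=\bn\wedge(\bH^--\bH^0)=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $\bn$ is the outer unit normal. Solutions of \eqref{eq:ite} are always taken in $H(\mathrm{curl};D)$. The question is whether $(\bE^0,\bH^0)$ can be continued past a corner of $D$ as a solution of \eqref{eq:free}. Recall that solutions of \eqref{eq:free} in an open set are divergence free and satisfy the Helmholtz equation with $k^2=\omega^2\varepsilon_0\mu_0$. In particular, they are real analytic.

\subsection{Statement of the main results}

Let $\K:=\{\bx\in\R^3;\ x_1,x_2,x_3>0\}$, and let $B_r$ be the open ball of radius $r$ centered at $\bo$. We say that the medium has a \emph{right corner} at $\bo$ if, after a rigid motion, $D\cap B_\rho=\K\cap B_\rho$ for some $\rho>0$, and
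\begin{equation}\label{eq:limits}
\gamma(\bx)\to\gamma_*\ne0,\qquad \mu(\bx)\to\mu_*\ne0\qquad\text{as }\bx\to\bo,\ \bx\in\K.
\end{equation}

For a field $\bV$ that is analytic near $\bo$, let $\bP_N[\bV]$ be the homogeneous part of degree $N$ of its Taylor series. The \emph{order} of $\bV$ is the least $N$ with $\bP_N[\bV]\ne0$. The following definition restates that of \cite{LX}.

\begin{defn}\label{defn:adm}
A homogeneous polynomial field $\bP=(P_j)_{j=1}^3$ of degree $N$, possibly zero, is said to be
\begin{enumerate}
\item[(I)] of type (I) if $N$ is odd and $x_j$ divides $P_j$ for $j=1,2,3$;
\item[(II)] of type (II) if $N$ is even and $\prod_{l\ne j}x_l$ divides $P_j$ for $j=1,2,3$.
\end{enumerate}
Let $(\bE^0,\bH^0)$ be a nontrivial pair, analytic near $\bo$, and let $N$ be the smaller of the two orders. The pair is \emph{inadmissible} if $\bP_N[\bE^0]$ and $\bP_N[\bH^0]$ are both of type (I) or both of type (II); this forces $N\ge1$. A single field $\bE^0$ is inadmissible if $(\bE^0,\bE^0)$ is. All other nontrivial pairs and fields are \emph{admissible}.
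\end{defn}

\begin{thm}\label{thm:main}
Let the medium have a right corner at $\bo$, with $\gamma_*\ne\varepsilon_0$ and $\mu_*\ne\mu_0$. Let $(\bE^-,\bH^-)$ and a nontrivial pair $(\bE^0,\bH^0)$ solve \eqref{eq:ite}. If $(\bE^0,\bH^0)$ extends to a neighborhood of $\bo$ as a solution of \eqref{eq:free}, then it is inadmissible.
\end{thm}

\begin{thm}\label{thm:single}
Let the medium have a right corner at $\bo$, with $\gamma_*\ne\varepsilon_0$ and $\mu\equiv\mu_0$. Let $(\bE^-,\bH^-)$ and a nontrivial pair $(\bE^0,\bH^0)$ solve \eqref{eq:ite}. If $\bE^0$ extends to a neighborhood of $\bo$ as the electric part of a solution of \eqref{eq:free}, then $\bE^0$ is inadmissible. More precisely, its lowest-order Taylor term is of type \textup{(II)}.

The same holds for the magnetic field $\bH^0$ when $\gamma\equiv\varepsilon_0$ and $\mu_*\ne\mu_0$.
\end{thm}

Since incident waves are entire, the reduction to \eqref{eq:ite} gives

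\begin{cor}
A medium as in Theorem~\ref{thm:main} scatters every admissible incident pair. A medium as in Theorem~\ref{thm:single} scatters every incident pair for which $\bE^{\In}$, respectively $\bH^{\In}$, is admissible.
\end{cor}

\begin{rem}
These theorems contain Theorems~2.1 and~2.2 of \cite{LX}. There the geometry is the same, and
\begin{equation}\label{eq:LXclass}
\gamma=\varepsilon_0+\phi_\gamma\chi_{\overline\K},\qquad
\mu=\mu_0+\phi_\mu\chi_{\overline\K},\qquad \phi_\gamma,\phi_\mu\in C^3_c(\R^3).
\end{equation}
Thus \eqref{eq:limits} holds with $\gamma_*=\gamma(\bo)$ and $\mu_*=\mu(\bo)$, which are nonzero because $\varepsilon$ and $\mu$ are positive. The conditions $\phi_\gamma(\bo)\ne0$ and $\phi_\mu(\bo)\ne0$ of \cite{LX} read $\gamma_*\ne\varepsilon_0$ and $\mu_*\ne\mu_0$. Our proofs of the two theorems use no sign conditions, so $\gamma$ and $\mu$ may be any bounded complex functions in $D$ satisfying \eqref{eq:limits}.
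\end{rem}

\subsection{Further remarks on inadmissibility}

Both exceptional types do occur in Theorem~\ref{thm:main}, as the following Maxwell version of the scalar example in \cite[Section~2]{Xiao} shows. Let $D=(0,\pi)^3$ and $\omega^2\varepsilon_0\mu_0=2$. In $D$ take $\gamma=a\varepsilon_0$ and $\mu=\mu_0/a$, where $0<a\ne1$. The fields
\[
\bE^0=(b_1\sin x_2\sin x_3,\ b_2\sin x_1\sin x_3,\ b_3\sin x_1\sin x_2),\qquad
\bH^0=\frac{\nabla\wedge\bE^0}{\im\omega\mu_0}
\]
solve \eqref{eq:free} in $\R^3$, and $\bn\wedge\bE^0=0$ on $\partial D$. Hence \eqref{eq:ite} holds with $(\bE^-,\bH^-)=(\bE^0/a,\bH^0)$. The choice $(b_j)=(0,0,1)$ gives type (I) with $N=1$, and $(b_j)=(1,1,1)$ gives type (II) with $N=2$. This medium has the form \eqref{eq:LXclass} near the vertex, though not globally.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary results}

From now on $B:=B_2$, and derivatives are taken in the sense of distributions. We use the following textbook facts (cf.\ \cite{ABR,GR}).
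\begin{itemize}
\item A harmonic distribution is a real-analytic function. A harmonic function in $B$ that vanishes on $\{x_j=0\}$ is odd in $x_j$.
\item A curl-free field in $L^2(B)^3$ is the gradient of a function in $H^1(B)$.
\item For fields in $H(\mathrm{curl};D)$ with zero tangential trace, extension by zero commutes with the curl.
\item The embedding $L^2(B)\subset H^{-1}(B)$ is compact.
\end{itemize}

The first lemma shows where the two exceptional types come from.

\begin{lem}\label{lem:reflect}
Let $h$ be a homogeneous harmonic polynomial of degree $N+1\ge1$. Suppose that some $\bU\in L^2(B)^3$ vanishes outside $\K$ and satisfies
\begin{equation}\label{eq:static}
\nabla\wedge\bU=0,\qquad \nabla\cdot(\bU+\chi_\K\nabla h)=0\quad\text{in }B.
\end{equation}
Then $h$ is even in each variable if $N$ is odd, and odd in each variable if $N$ is even. In particular, $\nabla h$ is of type \textup{(I)} or \textup{(II)}.
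\end{lem}

\begin{proof}
Write $\bU=\nabla u$ with $u\in H^1(B)$. Since $B\setminus\overline\K$ is connected, we may take $u=0$ there. Then $u$ has zero trace on the three faces of $\K$. The second equation in \eqref{eq:static} says that
\[
\int_{\K\cap B}\nabla(u+h)\cdot\nabla\varphi\,d\bx=0\qquad\text{for all }\varphi\in C_c^\infty(B).
\]
The even extension $v(\bx):=(u+h)(|x_1|,|x_2|,|x_3|)$ lies in $H^1(B)$, and by symmetry it satisfies the same identity on each of the eight orthants. Adding these identities shows that $v$ is harmonic in $B$.

The function $w:=v-h$ is then harmonic in $B$ and equals $u$ in $\K\cap B$. So it vanishes on the faces of $\K$ and, by analyticity, on the three coordinate planes. Therefore
\[
h=v-w,\qquad\text{with $v$ even and $w$ odd in each variable.}
\]
In particular $v(-\bx)=v(\bx)$ and $w(-\bx)=-w(\bx)$, while $h(-\bx)=(-1)^{N+1}h(\bx)$. If $N$ is odd, then $h=v$, so $\partial_jh$ is odd in $x_j$ and hence divisible by $x_j$. If $N$ is even, then $h=-w$, so $\partial_jh$ is odd in both variables $x_l$, $l\ne j$, and hence divisible by their product.
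\end{proof}

The second lemma will ensure that the incident field survives the rescaling.

\begin{lem}\label{lem:compact}
Let $(\bU_n)$ be a bounded sequence in $L^2(B)^3$ of fields vanishing outside $\K$. If $\nabla\wedge\bU_n\to0$ and $\nabla\cdot\bU_n\to0$ in $H^{-1}(B)$, then $\bU_n\to0$ in $H^{-1}(B)$ and in $L^2(B_1)$.
\end{lem}

\begin{proof}
Any weak limit of a subsequence is curl free and divergence free, hence harmonic. It vanishes in $B\setminus\overline\K$, so it is zero. Thus $\bU_n\to0$ weakly in $L^2(B)$, and therefore strongly in $H^{-1}(B)$.

Take $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B_1$, and put $\bW_n:=\eta\bU_n$. By the product rule, $\bW_n$, $\nabla\cdot\bW_n$ and $\nabla\wedge\bW_n$ all tend to zero in $H^{-1}(\R^3)$. Since $|\xi|^2|z|^2=|\xi\cdot z|^2+|\xi\wedge z|^2$ for $\xi\in\R^3$ and $z\in\mathbb C^3$, Plancherel's theorem gives
\[
\|\bW_n\|_{L^2}^2=\|\bW_n\|_{H^{-1}}^2+\|\nabla\cdot\bW_n\|_{H^{-1}}^2+\|\nabla\wedge\bW_n\|_{H^{-1}}^2\to0.\qedhere
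\]
\end{proof}

\subsection{Rescaling at the vertex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After decreasing $\rho$, we may assume that $(\bE^0,\bH^0)$ solves \eqref{eq:free} in $B_\rho$. It is nontrivial there, being analytic and nontrivial in the connected set $D$. Let $N$ be the smaller of the orders of $\bE^0$ and $\bH^0$.

Set $(\bE^{\Sc},\bH^{\Sc}):=(\bE^--\bE^0,\bH^--\bH^0)$ in $D$, and extend these fields by zero. By \eqref{eq:ite}, we have in the whole ball $B_\rho$
\begin{equation}\label{eq:sc}
\begin{aligned}
\nabla\wedge\bH^{\Sc}&=-\im\omega\bF,&\qquad \bF&:=\gamma\bE^{\Sc}+(\gamma-\varepsilon_0)\bE^0,\\
\nabla\wedge\bE^{\Sc}&=\im\omega\bG,&\qquad \bG&:=\mu\bH^{\Sc}+(\mu-\mu_0)\bH^0.
\end{aligned}
\end{equation}
In particular, $\bF$ and $\bG$ are divergence free in $B_\rho$.

\medskip
\noindent\textbf{Part I: Choice of the radii.}
For $0<r<\rho$ define
\begin{equation}\label{eq:m}
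m(r):=r^N+\|\bE^{\Sc}(r\,\cdot)\|_{L^2(B_1)}+\|\bH^{\Sc}(r\,\cdot)\|_{L^2(B_1)}.
\end{equation}
There is a sequence $r_n\to0$ such that
\begin{equation}\label{eq:doubling}
m(2r_n)\le2^{N+1}m(r_n).
\end{equation}
Otherwise, for some small $r$ we would have $m(2^{-j}r)\le2^{-j(N+1)}m(r)$ for all $j\ge1$. For large $j$ this contradicts $m(2^{-j}r)\ge2^{-jN}r^N$.

For $\bx\in B$ put
\[
(\bE_n,\bH_n,\bF_n,\bG_n)(\bx):=\frac{(\bE^{\Sc},\bH^{\Sc},\bF,\bG)(r_n\bx)}{m(r_n)},\qquad
\lambda_n:=\frac{r_n^N}{m(r_n)}.
\]
The fields $\bE_n$ and $\bH_n$ vanish outside $\K$, and
\begin{equation}\label{eq:norm}
\lambda_n+\|\bE_n\|_{L^2(B_1)}+\|\bH_n\|_{L^2(B_1)}=1.
\end{equation}
Their norms in $L^2(B)$ are at most $2^{3/2}m(2r_n)/m(r_n)$, which is bounded by \eqref{eq:doubling}. Passing to a subsequence, we may assume that they converge weakly in $L^2(B)$ and that $\lambda_n\to\lambda\in[0,1]$.

\medskip
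\noindent\textbf{Part II: The limit equations.}
We have $\gamma(r_n\cdot)\to\gamma_*$ uniformly in $\K\cap B$, and $\gamma(r_n\cdot)=\varepsilon_0$ in $B\setminus\overline\K$. Also $r_n^{-N}\bE^0(r_n\cdot)\to\bP_N[\bE^0]$ uniformly in $B$. Hence, strongly in $L^2(B)$,
\begin{equation}\label{eq:F}
\begin{split}
\bF_n-\gamma_*\bE_n
&=\big(\gamma(r_n\cdot)-\gamma_*\big)\bE_n
+\lambda_n\big(\gamma(r_n\cdot)-\varepsilon_0\big)r_n^{-N}\bE^0(r_n\cdot)\\
&\to\lambda(\gamma_*-\varepsilon_0)\chi_\K\bP_N[\bE^0].
\end{split}
\end{equation}
In the same way, $\bG_n-\mu_*\bH_n\to\lambda(\mu_*-\mu_0)\chi_\K\bP_N[\bH^0]$. Thus the divergence-free fields $\bF_n$ and $\bG_n$ are bounded in $L^2(B)$. Moreover, \eqref{eq:sc} gives $\nabla\wedge\bE_n=\im\omega r_n\bG_n$ and $\nabla\wedge\bH_n=-\im\omega r_n\bF_n$. With the nonzero constants $c_\gamma:=1-\varepsilon_0/\gamma_*$ and $c_\mu:=1-\mu_0/\mu_*$, it follows that in $H^{-1}(B)$
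\begin{align}
\nabla\wedge\bE_n&\to0,&\nabla\cdot\big(\bE_n+\lambda c_\gamma\chi_\K\bP_N[\bE^0]\big)&\to0,\label{eq:limE}\\
\nabla\wedge\bH_n&\to0,&\nabla\cdot\big(\bH_n+\lambda c_\mu\chi_\K\bP_N[\bH^0]\big)&\to0.\label{eq:limH}
\end{align}

\medskip
\noindent\textbf{Part III: Conclusion.}
If $\lambda=0$, then Lemma~\ref{lem:compact} gives $\bE_n,\bH_n\to0$ in $L^2(B_1)$, which contradicts \eqref{eq:norm}. So $\lambda>0$.

Since $\nabla\cdot\bE^0=0$ and $\nabla\wedge\bE^0=\im\omega\mu_0\bH^0=\mathcal O(|\bx|^N)$, the field $\bP_N[\bE^0]$ is divergence free and curl free. Hence $\lambda c_\gamma\bP_N[\bE^0]=\nabla h$ for a homogeneous harmonic polynomial $h$ of degree $N+1$, possibly zero. By \eqref{eq:limE}, the weak limit of $\bE_n$ satisfies \eqref{eq:static}, and it vanishes outside $\K$. As $\lambda c_\gamma\ne0$, Lemma~\ref{lem:reflect} shows that $\bP_N[\bE^0]$ is of type (I) if $N$ is odd and of type (II) if $N$ is even. The same argument with \eqref{eq:limH} applies to $\bP_N[\bH^0]$. Therefore $(\bE^0,\bH^0)$ is inadmissible.
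\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

\subsection{Rescaling with a single contrast}

When $\mu\equiv\mu_0$, the rescaling must be done at the order of $\bE^0$. This may exceed the order of $\bH^0$, and then the leading term of $\bE^0$ is not a gradient. The electrostatic limit alone no longer suffices. For example, $\bP=(x_1x_3,-x_2x_3,0)$ is harmonic and admissible, but $\nabla\cdot(\chi_\K\bP)=0$. We therefore keep the magnetic field in the limit and use the following lemma, which is proved in the next subsection.

\begin{lem}\label{lem:magnetic}
Let $\bP$ be a harmonic, divergence-free, homogeneous polynomial field of degree $N$. Suppose that $\bU,\bV\in L^2(B)^3$ vanish outside $\K$ and satisfy
\begin{equation}\label{eq:UV}
\nabla\wedge\bU=0,\qquad\nabla\cdot\bV=0,\qquad\nabla\wedge\bV=\bU+\chi_\K\bP\quad\text{in }B.
\end{equation}
Then $\bV=0$.
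\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Replacing $(\bE,\bH)$ by $(\bH,-\bE)$ and interchanging $(\gamma,\varepsilon_0)$ with $(\mu,\mu_0)$ preserves \eqref{eq:ite}. So it is enough to treat $\mu\equiv\mu_0$. The field $\bE^0$ is nontrivial, since it determines $\bH^0$. Let $N$ be its order and let $\bP:=\bP_N[\bE^0]$. From $\nabla\cdot\bE^0=0$ and $\Delta\bE^0=-k^2\bE^0$ we see that $\bP$ is divergence free and harmonic.

Now \eqref{eq:sc} holds with $\bG=\mu_0\bH^{\Sc}$. Repeat Part~I of the preceding proof with the two changes
\[
m(r):=r^N+\|\bE^{\Sc}(r\,\cdot)\|_{L^2(B_1)}+\frac1r\|\bH^{\Sc}(r\,\cdot)\|_{L^2(B_1)},\qquad
\bH_n:=\frac{\bH^{\Sc}(r_n\cdot)}{r_n\,m(r_n)}.
\]
As before, $\bE_n$ and $\bH_n$ are bounded in $L^2(B)$, and \eqref{eq:norm} and \eqref{eq:F} hold. The system \eqref{eq:sc} becomes
\begin{equation}\label{eq:scaled}
\nabla\wedge\bE_n=\im\omega\mu_0r_n^2\bH_n,\qquad
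\nabla\wedge\bH_n=-\im\omega\bF_n,\qquad\nabla\cdot\bH_n=0,
\end{equation}
so \eqref{eq:limE} holds too.

Suppose that $\lambda=0$. Lemma~\ref{lem:compact} gives $\bE_n\to0$ in $L^2(B_1)$ and in $H^{-1}(B)$. Then $\bF_n\to0$ in $H^{-1}(B)$ by \eqref{eq:F}. By \eqref{eq:scaled}, the same lemma gives $\bH_n\to0$ in $L^2(B_1)$, contradicting \eqref{eq:norm}. Hence $\lambda>0$.

Write the weak limits of $\bE_n$ and $\bH_n$ as $\lambda c_\gamma\bU$ and $-\im\omega\gamma_*\lambda c_\gamma\bV$. By \eqref{eq:F} and \eqref{eq:scaled}, $\bU$ and $\bV$ satisfy \eqref{eq:UV}. Lemma~\ref{lem:magnetic} then shows that $\chi_\K\bP=-\bU$ is curl free in $B$. Thus $\bP$ is curl free and its tangential components vanish on the faces of $\K$. So $\bP=\nabla h$, where $h$ is a nonzero homogeneous harmonic polynomial of degree $N+1$ that vanishes on the coordinate planes. Such an $h$ is odd in each variable. Hence $N$ is even and $\bP$ is of type (II).
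\end{proof}

\subsection{Proof of Lemma~\ref{lem:magnetic}}

We first show that $\bV$ is a polynomial in $\K\cap B$. By \eqref{eq:UV}, $\Delta\bV=-\nabla\wedge(\chi_\K\bP)$ in $B$. In the half ball $B\cap\{x_j>0\}$ the function $\chi_\K$ does not depend on $x_j$, so $\partial_j^{N+1}\bV$ is harmonic there. It vanishes outside $\overline\K$, and hence in the whole half ball. As this holds for $j=1,2,3$, we have $\bV=\chi_\K\bQ$ for a polynomial field $\bQ$.

The divergence and the curl of $\bV$ lie in $L^2(B)$, so neither the normal nor the tangential part of $\bV$ jumps across a face. Thus $\bQ$ vanishes on the three coordinate planes. The field $\Delta\bQ=-\nabla\wedge\bP$ is divergence free, and it is curl free because $\Delta\bP=0$ and $\nabla\cdot\bP=0$. Therefore
\begin{equation}\label{eq:stokes}
\nabla\cdot\bQ=0,\qquad\Delta\bQ=\nabla p,
\end{equation}
where $p$ is a harmonic polynomial with $p(\bo)=0$. On $\{x_j=0\}$ we have $Q_j=0$ and $\partial_jQ_j=-\sum_{l\ne j}\partial_lQ_l=0$. So $x_j^2$ divides $Q_j$.

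Next we show that $Q_j$ is odd in $x_l$ for $l\ne j$, by an orthogonality argument that goes back to Brelot and Choquet \cite{BC}. Take the even part of $Q_j$ with respect to $x_l$, and suppose that it has a nonzero homogeneous component $f$, of degree $d$. Since $f$ is even in $x_l$ and vanishes on $\{x_l=0\}$, we have $f=x_j^2x_l^2g$ with $g$ homogeneous of degree $d-4$. By \eqref{eq:stokes}, $\Delta^2f=0$, so both $\Delta f$ and $f-|\bx|^2\Delta f/(4d-2)$ are harmonic. On the unit sphere, $f$ is therefore a sum of spherical harmonics of degrees $d$ and $d-2$. These are orthogonal to all polynomials of degree less than $d-2$, whence
\[
0=\int_{\mathbb S^2}f\,\overline g\,dS=\int_{\mathbb S^2}x_j^2x_l^2|g|^2\,dS.
\]
This contradicts $f\ne0$.

It follows that $\partial_jp=\Delta Q_j$ vanishes on $\{x_l=0\}$ whenever $j\ne l$. So $p$ is constant, and hence zero, on each coordinate plane. The polynomial $Q_j-\frac12x_jp$ is then divisible by $x_j^2$, and it is harmonic by \eqref{eq:stokes}. Having zero Cauchy data on $\{x_j=0\}$, it vanishes. Thus $\bQ=\frac12p\,\bx$, and
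\[
0=2\,\nabla\cdot\bQ=3p+\bx\cdot\nabla p.
\]
The operator $3+\bx\cdot\nabla$ multiplies each monomial by a positive integer. Hence $p=0$, and $\bV=0$.\qed

\end{document}
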